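# Finding the end of a path: exact deterministic complexity and near-optimal randomized lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerbner, Keszegh, Pálvölgyi, Rote and Wiener proved that finding the end of a hidden path in a graph takes at least as many deterministic queries as the size of a smallest balanced separator. We show that the exact answer is the treedepth minus one. For the $d$-dimensional grid of side $n$ this is $\Theta(n^{d-1}/\sqrt d)$ with absolute constants, which closes the gap they left. We then prove that every graph of treewidth $k$ requires $k/\operatorname{polylog}k$ randomized queries. Hence randomization saves at most a polylogarithmic factor on any graph. On grids we reduce the loss in the randomized bound of Chen and Teng from $2^{O(d^2)}$ to $O(d^2)$.

## 1. Introduction

Let $G$ be a known connected graph on $N\ge2$ vertices, and let $s$ be a known vertex. An unknown digraph $D$ uses edges of $G$. It is a vertex-disjoint union of a directed path starting at $s$ and possibly other directed paths and cycles. A query at a vertex returns the arcs of $D$ incident with it. The task is to name the last vertex of a path. As in the lower-bound proof of [1], the path from $s$ may be trivial, and the named vertex need not have been queried.

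Let $h(G)$, $R(G)$ and $Q(G)$ be the deterministic, randomized and quantum worst-case query complexities, maximized over $s$. The last two allow error probability $1/3$. A subscript $P$ denotes the promise that $D$ is a single path.

Write $[n]=\{0,\dots,n-1\}$, and let $G_d(n)$ be the grid graph on $[n]^d$. All implied constants are absolute unless stated otherwise.

### Previous results

Let $s^{\rm bi}_{1/2}(G)$ be the least size of a vertex set whose complement splits into two mutually nonadjacent sets of size at most $N/2$. The main theorem of Gerbner et al. [1] is
$$s^{\rm bi}_{1/2}(G)\le h_P(G)\le h(G).\tag{1}$$
For grids, improving on Hirsch, Papadimitriou and Vavasis [2], they deduce
$$\Omega(n^{d-1}/\sqrt d)\le h_P(G_d(n))\le h(G_d(n))\le O(n^{d-1}).\tag{2}$$

Chen and Teng [3] proved $R(G_d(n))\ge n^{d-1}/2^{O(d^2)}$ for large $n$, allowing cycles in the input. Chen, Sun and Teng [4] proved a quantum lower bound of order $n^{(d-1)/2}$, for fixed $d$, for the related discrete Brouwer problem.

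For general graphs of treewidth $k$, one can apply these results to a two-dimensional grid minor. This cannot give a randomized bound above order $\sqrt k$, since $K_{k+1}$ has no larger grid minor. Near-linear randomized bounds are known on expanders for the parity analogue, Tseitin search [5], where there are no orientation or disjointness constraints.

### New results

The *treedepth* $\operatorname{td}$ of a single vertex is $1$. For a larger connected graph it is $1+\min_v\operatorname{td}(G-v)$. For a disconnected graph it is the maximum over the components.

**Theorem 1.** For every connected graph $G$,
$$h_P(G)=h(G)=\operatorname{td}(G)-1.$$
The same value holds for each choice of $s$.

**Theorem 2.** For all $n,d\ge2$,
$$h_P(G_d(n))=h(G_d(n))=\Theta(n^{d-1}/\sqrt d).$$
More precisely, put $M=n^d\sqrt{6/(\pi d(n^2-1))}$. Then, uniformly in $n$,
$$(1-O(d^{-1/3}))M\le h(G_d(n))\le(2+O(d^{-1/4}))M.$$

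**Theorem 3.** There are constants $c,C>0$ such that every connected graph $G$ of treewidth $k\ge1$ satisfies
$$R(G)\ge\frac{ck}{\log^C(2k)},\qquad Q(G)\ge\frac{c\sqrt k}{\log^C(2k)}.$$
This holds even if $D$ is promised to consist of exactly one path and some cycles.

Recursive separation gives the standard bound $\operatorname{td}(G)=O(k\log N)$. Theorems 1 and 3 therefore show that, on every graph,
$$\Omega\big(h(G)/\log^{C+1}N\big)\le R(G)\le h(G).$$
The square root in the quantum bound is necessary, by Grover search on a complete graph.

**Theorem 4.** For all $n\ge2$ and $d\ge3$,
$$R_P(G_d(n))=\Omega(n^{d-1}/d^2),\qquad Q_P(G_d(n))=\Omega(n^{(d-1)/2}/d).$$

Theorem 4 improves the dependence on $d$ in [3], needs no cycles, and covers small $n$, including the hypercube.

Theorem 1 is a short refinement of the arguments in [1]. The main difficulty is in Theorem 3. The routing networks available in a general graph overlap themselves, whereas $D$ must consist of disjoint paths and cycles. We resolve all overlaps at once by adding a fixed circulation (Lemma 7).

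## 2. The exact deterministic complexity

We identify vertex sets with the subgraphs they induce.

**Proof of Theorem 1.** *Upper bound.* For $U\subseteq V(G)$, put
$$\operatorname{ex}(U)=\sum_{v\in U}\big(\mathbf 1_{v=s}+\deg_D^-(v)-\deg_D^+(v)\big).$$
A single vertex of positive excess is the last vertex of a path. Arcs inside $U$ cancel in the sum. Hence $\operatorname{ex}(U)$ is known once all outside neighbours of $U$ have been queried.

The searcher maintains a component $U$ of the unqueried vertices with $\operatorname{ex}(U)>0$. Initially $U=V(G)$, whose excess is $1$.

While $|U|>1$, query a vertex $v\in U$ with $\operatorname{td}(U-v)=\operatorname{td}(U)-1$. Either $v$ has positive excess and we are done, or some component of $U-v$ does and it becomes the new $U$. After at most $\operatorname{td}(G)-1$ queries we have found a vertex of positive excess.

*Lower bound.* The adversary maintains a component $U$ of the unqueried vertices and a path $P$ from $s$. The path is consistent with all answers so far and meets $U$ exactly in its last vertex $p$. Initially $U=V(G)$ and $P=(s)$.

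Extending $P$ inside $U$ changes no earlier answer. Thus every vertex of $U$ is a possible end, and the searcher cannot stop while $|U|>1$.

A query outside $U$ is answered according to $P$. For a query $v\in U$, choose a component $U'$ of $U-v$ with $\operatorname{td}(U')\ge\operatorname{td}(U)-1$. Extend $P$ by a shortest path in $U$ from $p$ to $U'$, which is trivial if $p\in U'$. Answer according to the extended path, and replace $U$ by $U'$.

The invariant is preserved, and each query lowers $\operatorname{td}(U)$ by at most one. So at least $\operatorname{td}(G)-1$ queries are needed. ∎

Let $\partial A$ denote the set of vertices outside $A$ that have a neighbour in $A$.

**Lemma 5.** The vertices of any graph $G$ can be ordered so that every initial segment $A$ has $|\partial A|\le\operatorname{td}(G)-1$.

**Proof.** Use induction, the one-vertex case being clear. If $G$ is disconnected, concatenate the orders of its components. Otherwise choose $v$ with $\operatorname{td}(G-v)=\operatorname{td}(G)-1$, order $G-v$, and put $v$ last. ∎

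Taking $|A|=\lfloor N/2\rfloor$ shows that Theorem 1 implies (1). The improvement can be by a factor of order $N$. A clique on $N/2$ vertices with a pendant path on $N/2$ further vertices has $s^{\rm bi}_{1/2}=1$ and $h\ge N/2-1$.

## 3. The deterministic complexity of grids

A *layer* of $[n]^d$ consists of the points with a given coordinate sum. Let $Z_{n,d}$ be the size of a largest layer. We use two published results.

* **Bollobás–Leader [6].** The union of the layers with sums $0,\dots,j-1$ minimizes $|\partial A|$ among all sets $A\subseteq[n]^d$ of its size.
* **Mattner–Roos [7].** For $n\ge2$ and $m\ge3$, we have $Z_{n,m}\le n^m\sqrt{6/(\pi m(n^2-1))}$.

**Proof of Theorem 2.** *Lower bound.* Apply Lemma 5 to the initial segment whose size is the number of points below a largest layer. With [6] and Theorem 1, this gives
$$h(G_d(n))\ge Z_{n,d}.$$

The coordinate sum of a uniform point has variance $\sigma^2=d(n^2-1)/12\ge d/4$. Each coordinate lies within $\sqrt3$ of its own standard deviations from its mean. So the Berry–Esseen error is $O(d^{-1/2})$, uniformly in $n$.

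Put $\varepsilon=d^{-1/6}$. The sum lies within $\varepsilon\sigma$ of its mean with probability
$$\frac{2\varepsilon}{\sqrt{2\pi}}\big(1+O(d^{-1/3})\big).$$
This interval contains at most $2\varepsilon\sigma+1=2\varepsilon\sigma(1+O(d^{-1/3}))$ integers. Since $M=n^d/(\sqrt{2\pi}\sigma)$, we obtain $Z_{n,d}\ge(1-O(d^{-1/3}))M$. For bounded $d$, use $Z_{n,d}\ge n^{d-1}/d$.

*Upper bound.* For every nonempty $B\subseteq[n]^{d-2}$,
$$\operatorname{td}(B\times[n]^2)\le3n|B|.\tag{3}$$
To see this, bisect the last two coordinates in turn. The first two cuts along any branch cost at most $(n+n/2)|B|$ vertices, and the bound halves with each further pair of cuts. Taking $B=[n]^{d-2}$ settles bounded $d$.

For large $d$, choose $r$ with $d^{3/4}\le2^r<2d^{3/4}$. Let $m=b2^r$ be the largest multiple of $2^r$ not exceeding $d-2$. Index the first $m$ coordinates by $(\eta,j)\in\{\pm1\}^r\times[b]$, and define
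$$L_i(x)=\sum_{\eta,j}\eta_i\,x_{\eta,j}\qquad(1\le i\le r).$$
(Orthogonal cuts were used in [8] to bound the integrity of the hypercube.) These forms have three properties.

1. Each $L_i$ is integer-valued and changes by at most one along an edge. Thus $\{L_i=0\}$ separates $\{L_i>0\}$ from $\{L_i<0\}$.
2. Reflecting the coordinates with negative coefficients shows that $|\{L_i=0\}|\le n^{d-m}Z_{n,m}$. By [7], this is at most $M\sqrt{d/m}$.
3. The coordinate permutation that flips $\eta_i$ negates $L_i$ and preserves all the other forms.

Cut successively by $L_1=0,\dots,L_r=0$. Before the $i$th cut, a region is specified by the strict signs of $L_1,\dots,L_{i-1}$. By property 3, these $2^{i-1}$ disjoint regions contain equally many zeros of $L_i$. So the cut costs at most $2^{-(i-1)}M\sqrt{d/m}$ vertices in each region.

By the same symmetry, each final region has the form $B\times[n]^2$ with $|B|\le2^{-r}n^{d-2}$. Using (3),
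$$\operatorname{td}(G_d(n))\le2M\sqrt{d/m}+3\cdot2^{-r}n^{d-1}=(2+O(d^{-1/4}))M.\qquad∎$$

## 4. From routings to randomized and quantum lower bounds

A *flow* is an antisymmetric integer function on ordered pairs of adjacent vertices. It is a *circulation* if the net outflow at every vertex is zero. A walk or a multiset of arcs $F$ defines a flow $\phi(F)$, with one unit for each arc.

A *routing* consists of the following data:

* a set $W\subseteq V(G)$ of *terminals*;
* for each $a,b\in W$, a distribution on *routes* from $a$ to $b$, which are walks, possibly carrying labels;
* a symmetric *conflict* relation on routes;
* a fixed flow $f_0$.

A *chain* is a nonempty sequence of pairwise nonconflicting routes $P_1,\dots,P_m$, where $P_i$ goes from $v_{i-1}$ to $v_i$ and the terminals $v_0,\dots,v_m$ are distinct.

A routing is a *$(p,\kappa)$-routing* if $|W|\ge1/p$, $\kappa\ge1$, and the following hold.

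* **(R1)** Choose $a,b,a',b'\in W$ independently and uniformly, and sample routes independently given their ends. The route from $a$ to $b$ conflicts with the route from $a'$ to $b'$ with probability at most $p$. It also conflicts with the route from $b$ to $b'$ with probability at most $p$.
* **(R2)** For every chain, $f_0+\sum_i\phi(P_i)=\phi(D)$, where $D$ is a vertex-disjoint union of a path from $v_0$ to $v_m$ and cycles of length at least three.
* **(R3)** Each vertex lies on at most $\kappa$ routes of any chain.

**Lemma 6.** If $G$ has a $(p,\kappa)$-routing, then
$$R(G)=\Omega\Big(\frac1{\kappa p}\Big),\qquad Q(G)=\Omega\Big(\frac1{\sqrt{\kappa p}}\Big).$$
These bounds hold even for algorithms required to succeed only on the inputs in (R2).

Concatenating routes through random terminals is a familiar device; see [3, 9]. Our proof compares a chain with the one obtained by exchanging two final blocks. It uses two standard tools.

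*The local lemma* (see [10] for the conditional form). Consider finitely many bad events determined by independent variables. Suppose each has probability at most $p$ and shares variables with at most $\Delta$ bad events, where $p\Delta\le1/4$. Then the event $E$ that none occurs has positive probability. Moreover, any event $B$ sharing variables with at most $\Delta$ bad events satisfies
$$\Pr[B\mid E]\le(1-2p)^{-\Delta}\Pr[B]\le2\Pr[B].$$

*The hybrid bound.* A $q$-query algorithm can be run on any table $x$ of answers, whether or not it is a legal input. For a vertex set $S$, let $\tau(x,S)$ be the largest total variation distance between its outputs on $x$ and on a table agreeing with $x$ outside $S$.

Let $q_v$ be the total query probability of $v$ on $x$, so that $\sum_vq_v\le q$. Classically, $\tau(x,S)\le\sum_{v\in S}q_v$. In the quantum case, $\tau(x,S)\le2(q\sum_{v\in S}q_v)^{1/2}$ by [11]. Thus, if a random set $S$ contains each vertex with probability at most $\delta$, then
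$$\mathbb E\,\tau(x,S)\le q\delta\ \ \text{(classical)},\qquad \mathbb E\,\tau(x,S)\le2q\sqrt\delta\ \ \text{(quantum)}.\tag{4}$$

**Proof of Lemma 6.** We may assume $p\le1/96$. Otherwise the bounds are of constant order, and for $R$ and $Q$ (or $R_P$ and $Q_P$) they follow because one query is always needed. The claim about the inputs in (R2) is meant for this range of $p$. Let $m$ be the largest even integer at most $1/(48p)$, so that $m\ge1/(96p)$.

*A random chain.* Choose independent uniform terminals $v_0,\dots,v_m$. Sample the route $P_i$ from $v_{i-1}$ to $v_i$ using an independent seed $\omega_i$. Let $E$ be the event that $\mathbf P=(P_1,\dots,P_m)$ is a chain.

Treat $\xi_i=(v_i,\omega_i)$ as one variable. The bad events are the equalities between two terminals and the conflicts between two routes. Each has probability at most $p$ and involves at most four variables. Each variable occurs in at most $3m$ bad events. So the local lemma applies with $\Delta=12m$.

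*The exchange.* Independently choose $u\in\{1,\dots,m/2\}$ uniformly. Put $j=m-2u$ and $l=m-u$. Reorder the terminals as
$$v_0,\dots,v_j,\quad v_{l+1},\dots,v_m,\quad v_{j+1},\dots,v_l.$$
Discard $P_{j+1}$ and $P_{l+1}$. Using fresh seeds, sample routes from $v_j$ to $v_{l+1}$ and from $v_m$ to $v_{j+1}$. Keep all other routes. Call the resulting sequence $\mathbf P'$, and let $E'$ be the event that it is a chain.

For fixed $u$, the reordering is an involution and preserves the distribution of the terminals. Hence $(\mathbf P,\mathbf P')$ and $(\mathbf P',\mathbf P)$ have the same distribution.

If $E$ holds and $E'$ fails, one of the two new routes conflicts with another route of $\mathbf P'$. For fixed $u$ there are at most $2m$ such events. Each has probability at most $p$ by (R1), and involves at most four of the $\xi_i$ besides the fresh seeds. Therefore
$$\Pr[E'\mid E]\ge1-4mp\ge11/12.$$

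*Indistinguishability.* Let $S$ be the vertex set of the two discarded routes, and $S'$ that of the two new routes. On $E$, let $x$ be the answer table given by (R2). Define $x'$ likewise on $E'$. We always run the algorithm for the source $v_0$.

On $E\cap E'$, the tables $x$ and $x'$ agree outside $S\cup S'$. Their unique solutions $v_m$ and $v_l$ differ, so their output distributions are at distance at least $1/3$.

Let $y$ equal $x'$ on $S$ and $x$ elsewhere. Then $y$ agrees with $x$ outside $S$ and with $x'$ outside $S'$. Thus
$$\tau(x,S)+\tau(x',S')\ge1/3\qquad\text{on }E\cap E'.$$
By the symmetry between $\mathbf P$ and $\mathbf P'$,
$$\mathbb E[\tau(x,S)\mid E]\ge\tfrac16\Pr[E'\mid E]>\tfrac17.$$

Now fix a chain $\mathbf P$. Each of its routes is discarded for at most two of the $m/2$ values of $u$. By (R3), each vertex lies in $S$ with probability at most $4\kappa/m$. So (4) gives $q\ge m/(28\kappa)$ classically and $q\ge\sqrt{m/\kappa}/28$ in the quantum case. ∎

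## 5. Arbitrary graphs: proof of Theorem 3

### 5.1 Resolving overlaps

**Lemma 7.** Let each of $\mathcal C_1,\mathcal C_2$ be a family of vertex-disjoint directed cycles of length at least three. Let $Y$ be the multiset of all their arcs. There is a circulation $f_0$, supported on their edges, such that $f_0+\phi(F)$ takes values in $\{-1,0,1\}$ for **every** submultiset $F\subseteq Y$.

**Proof.** The undirected edges used by exactly one of the two families form a graph with all degrees even. Give it an Eulerian orientation $O$, and put
$$f_0=\tfrac12\big(\phi(O)-\phi(Y)\big).$$
Every used edge carries exactly two arcs of the multiset $O\uplus Y$, so $f_0$ is integral. It is a circulation because $\phi(O)$ and $\phi(Y)$ are. Finally,
$$f_0+\phi(F)=\tfrac12\big(\phi(O)+\phi(F)-\phi(Y\setminus F)\big).$$
On each used edge, this is half the sum of two numbers from $\{-1,1\}$. ∎

### 5.2 Mixing

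We need a version of the cut-matching game of Khandekar, Rao and Vazirani [12]. We include their argument, adapted to permutations.

Let $W$ have even size $w\ge2$. In round $i$ we split $W$ into two equal halves, and an adversary returns a permutation $\pi_i$ exchanging them. This defines a Markov chain which, in step $i$, stays at $c$ or moves to $\pi_i(c)$, each with probability $1/2$. The chain preserves the uniform distribution.

**Lemma 8.** For some $r=r(w)=O(\log^2w)$, we can choose the splits so that every transition probability over the $r$ rounds is at least $1/(2w)$.

**Proof.** Let $K$ be the transition matrix of the rounds played so far. Put
$$y_c=K(\cdot,c)-\mathbf 1/w,\qquad\Phi=\sum_c\|y_c\|^2.$$
Then $\sum_cy_c=0$, and initially $\Phi=w-1$. A round with permutation $\pi$ decreases $\Phi$ by $\frac14\sum_c\|y_c-y_{\pi(c)}\|^2$.

Suppose $\Phi>0$. Let $\zeta_c$ be the inner product of $y_c$ with a common standard Gaussian vector. The sum $\sum_c\zeta_c^2$ has mean $\Phi$ and second moment at most $3\Phi^2$. By the Paley–Zygmund inequality, it is at least $\Phi/2$ with probability at least $1/12$.

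Put $\lambda=4\ln(4w)$. With probability at least $1-w^2e^{-\lambda/2}=15/16$, all pairs satisfy
$$(\zeta_c-\zeta_{c'})^2\le\lambda\|y_c-y_{c'}\|^2.$$
Fix an outcome with both properties, and split $W$ at a median $\mu$ of the $\zeta_c$. For any $\pi$ exchanging the halves,
$$\lambda\sum_c\|y_c-y_{\pi(c)}\|^2\ge\sum_c(\zeta_c-\zeta_{\pi(c)})^2\ge2\sum_c(\zeta_c-\mu)^2\ge2\sum_c\zeta_c^2\ge\Phi.$$
The third inequality uses $\sum_c\zeta_c=0$.

Thus each round multiplies $\Phi$ by at most $1-1/(4\lambda)$. After $r=\lceil4\lambda\ln(4w^3)\rceil$ rounds, $\Phi\le1/(4w^2)$. Every entry of $K$ is then within $1/(2w)$ of $1/w$. ∎

### 5.3 Two families of cycles

A *strong path-of-sets system* of width $t$ and length $\ell$ has disjoint vertex sets $S_0,\dots,S_{\ell-1}$, and disjoint $t$-element subsets $A_i,B_i\subseteq S_i$. We use the following of its defining properties. Here disjoint paths are always vertex-disjoint.

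1. There are $t$ disjoint paths from $A_i$ to $B_i$ inside $S_i$.
2. Any two subsets of $A_i$ of the same size $j$ are joined by $j$ disjoint paths inside $S_i$. The same holds for $B_i$.
3. For each $i<\ell-1$, there are $t$ paths from $B_i$ to $A_{i+1}$, called *connectors*. All connectors are disjoint, and their interiors avoid every $S_j$.

We cite two theorems of Chekuri and Chuzhoy.

* **[13, Theorem 1.1].** A graph of treewidth $k$ has a topological minor, and hence a subgraph, of maximum degree at most three and treewidth $\Omega(k/\operatorname{polylog}k)$.
* **[14, Section 3].** There is a constant $C_0$ such that, for $t,\ell\ge3$, every graph of treewidth $k\ge2$ with $k/\log^{C_0}k\ge C_0t\ell^{C_0}$ contains a strong path-of-sets system of width $t$ and length $\ell$.

We may assume that $k$ is large. Apply these theorems in order. We obtain a subgraph $H\subseteq G$ of maximum degree at most three containing a system of width $2w$ and length $4r+2$. Here $w$ is even, $w\ge k/\operatorname{polylog}k$, and $r=r(w)$ is as in Lemma 8.

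**The family $\mathcal C_1$.** Concatenate the connectors with the paths from property 1 in $S_1,\dots,S_{4r}$. This gives $2w$ disjoint *rails* from $B_0$ to $A_{4r+1}$. Call $w$ of them *forward* rails and the others *return* rails.

Use property 2 in $S_0$ and in $S_{4r+1}$ to join the forward ends to the return ends. The result is a family $\mathcal C_1$ of disjoint cycles on which the two kinds of rail alternate. Orient the cycles so that forward rails run away from $S_0$.

Let $W\subseteq B_0$ be the set of starting points of the forward rails, and index these rails by $W$. Let $\rho(a)$ be the next vertex of $W$ after $a$ along $\mathcal C_1$. Then $\rho$ is a permutation of $W$.

**The family $\mathcal C_2$.** For $1\le i\le2r$, consider the $w$ forward connectors between $S_{2i-1}$ and $S_{2i}$. Let $z_{i,a}$ be the first vertex of the one on rail $a$. Also put $z_{0,a}=a$.

Given a split of $W$ into equal halves, use property 2 in both $S_{2i-1}$ and $S_{2i}$ to join the connectors of one half to those of the other. This produces disjoint cycles on which the halves alternate. Orient them arbitrarily.

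Define $\pi_i$ by letting $z_{i,\pi_i(a)}$ be the next vertex of the form $z_{i,\cdot}$ after $z_{i,a}$ on these cycles. The permutation $\pi_i$ exchanges the halves.

Choose the splits by Lemma 8, once for $i=1,\dots,r$ and afresh for $i=r+1,\dots,2r$. Cycles for different $i$ use different sets $S_j$ and different connectors. So together they form a family $\mathcal C_2$ of disjoint cycles, and this family avoids $W$.

### 5.4 The routing

Take $W$ as the set of terminals, and take $Y$ and $f_0$ from Lemma 7.

A route is specified by a sequence $c_0,\dots,c_{2r}\in W$ with $c_i\in\{c_{i-1},\pi_i(c_{i-1})\}$. It starts at $c_0$. For $i=1,\dots,2r$, it follows $\mathcal C_1$ to $z_{i,c_{i-1}}$ and then, if $c_i\ne c_{i-1}$, follows $\mathcal C_2$ to $z_{i,c_i}$. Finally it follows $\mathcal C_1$ to the terminal $\rho(c_{2r})$. Two routes *conflict* if their sequences agree in some position.

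To sample a route from $a$ to $b$, set $c_0=a$ and $c_{2r}=\rho^{-1}(b)$, and choose $c_r$ uniformly. Fill in each half of the sequence by its Markov chain, conditioned on the two end states.

**(R1).** Run either Markov chain from the uniform distribution. By Lemma 8, each pair of end states has probability at least $1/(2w^2)$. In our sampling with uniform terminals, each pair has probability $1/w^2$. So the law of a half is at most twice the law of the stationary chain. In particular, $\Pr[c_i=c]\le2/w$ for all $i$ and $c$.

In either pair of routes in (R1), the two starting terminals are independent, so the two first halves are independent. The two final terminals are also independent, so the two second halves are independent. A union bound over positions gives (R1) with
$$p=2(2r+1)/w.$$

**(R2).** Cut both cycle families into segments, cutting $\mathcal C_1$ at all the vertices $z_{i,a}$ and $\mathcal C_2$ at those with $i\ge1$. A route uses the $\mathcal C_1$-segments starting at $z_{i,c_i}$ and some of the $\mathcal C_2$-segments starting at $z_{i,c_{i-1}}$. Hence a chain uses each member of $Y$ at most once.

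By Lemma 7, the flow $f_0+\sum_i\phi(P_i)$ has values in $\{-1,0,1\}$. It therefore equals $\phi(D)$ for an orientation $D$ of a subgraph of $\mathcal C_1\cup\mathcal C_2$. Its net outflow is $1$ at $v_0$, $-1$ at $v_m$, and $0$ elsewhere.

A balanced vertex has degree at most three in $H$, so its in-degree and out-degree in $D$ are both zero or both one. Terminals have degree two in $\mathcal C_1\cup\mathcal C_2$, so $v_0$ and $v_m$ each meet exactly one arc of $D$. Thus $D$ is a vertex-disjoint union of a path from $v_0$ to $v_m$ and cycles of length at least three.

**(R3).** Each vertex meets at most four members of $Y$, and a chain uses each at most once. So we may take $\kappa=4$.

Lemma 6 now gives $R(G)=\Omega(w/\log^2w)$ and $Q(G)=\Omega(\sqrt w/\log w)$. This proves Theorem 3. ∎

## 6. Single paths in grids: proof of Theorem 4

The case $(n,d)=(2,3)$ is absorbed by the constants. In all other cases, let $e$ be the least positive integer with $n^e\ge d$. Then $e\le d-2$ and $n^e\le nd$. Put $g=d-e+1$, so that $3\le g\le d$.

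Since $G_e(n)$ has a Hamiltonian path, $G_d(n)$ contains the $g$-dimensional grid
$$[n]\times[n^e]\times[n]^{g-2}.$$
Pack this grid with blocks of shape $2\times g\times2\times1\times\dots\times1$. The blocks are indexed by $\Lambda=\prod_{i=1}^g[n_i]$, where
$$n_1=n_3=\lfloor n/2\rfloor,\qquad n_2=\lfloor n^e/g\rfloor,\qquad n_i=n\quad(i\ge4).$$
We have $|\Lambda|\ge n^d/(18d)$ and $\sum_in_i\le2nd$.

Inside a block $[2]\times[g]\times[2]$, define the following sets, where $*$ ranges over all values:
$$T_1=(*,g-1,0),\qquad T_2=(1,*,1),\qquad T_3=(0,0,*),$$
$$T_i=\{(0,i-3,0)\}\qquad(4\le i\le g+1).$$
These sets are pairwise disjoint. Each is adjacent to the next in cyclic order. The first two adjacencies are the edges $(1,g-1,0)(1,g-1,1)$ and $(1,0,1)(0,0,1)$. The rest are the successive edges of the line $(0,*,0)$. The terminal of a block is its single vertex of $T_{g+1}$.

For $1\le i\le g$ and a line of $\Lambda$ in direction $i$, the copies of $T_i$ in the blocks of that line form a path. Call it a *track*. All tracks are pairwise disjoint and avoid the terminals.

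The route from the terminal of block $a$ to that of block $b$ corrects the coordinates in order. It first steps to $T_1$. Then, for $i=1,\dots,g$, it follows its direction-$i$ track to the block $(b_1,\dots,b_i,a_{i+1},\dots,a_g)$ and takes the edge from $T_i$ to $T_{i+1}$ there.

Two routes conflict if they use a common track. The concatenation of a chain is therefore a simple path. So (R2) holds with $f_0=0$ and no cycles, and (R3) holds with $\kappa=2$.

The direction-$i$ track of the route from $a$ to $b$ is indexed by $(b_{<i},a_{>i})$. For the other two routes in (R1), it is indexed by $(b'_{<i},a'_{>i})$ and $(b'_{<i},b_{>i})$, respectively. In each case the indices coincide with probability $n_i/|\Lambda|$. Summing over $i$ gives (R1) with
$$p=36d^2/n^{d-1},$$
and also $|W|=|\Lambda|\ge1/p$. Lemma 6 proves Theorem 4. ∎

## 7. What remains open

Theorem 3 uses cycles, and we do not know whether it holds for $R_P$. We also do not know whether its logarithmic factors can be removed. On grids, the randomized complexity lies between the orders $n^{d-1}/d^2$ and $n^{d-1}/\sqrt d$.

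## References

1. D. Gerbner, B. Keszegh, D. Pálvölgyi, G. Rote, G. Wiener. Search for the end of a path in the $d$-dimensional grid and in other graphs. *Ars Math. Contemp.* 12 (2017), 301–314. arXiv:1211.3000.
2. M. Hirsch, C. Papadimitriou, S. Vavasis. Exponential lower bounds for finding Brouwer fixed points. *J. Complexity* 5 (1989).
3. X. Chen, S.-H. Teng. Paths beyond local search: a nearly tight bound for randomized fixed-point computation. arXiv:cs/0702088; FOCS 2007.
4. X. Chen, X. Sun, S.-H. Teng. Quantum separation of local search and fixed point computation. *Algorithmica* 56 (2010).
5. M. Göös, T. Pitassi. Communication lower bounds via critical block sensitivity. STOC 2014.
6. B. Bollobás, I. Leader. Compressions and isoperimetric inequalities. *J. Combin. Theory Ser. A* 56 (1991).
7. L. Mattner, B. Roos. Maximal probabilities of convolution powers of discrete uniform distributions. *Statist. Probab. Lett.* 78 (2008). arXiv:0706.0843.
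8. L. Beineke, W. Goddard, P. Hamburger, D. Kleitman, M. Lipman, R. Pippert. The integrity of the cube is small. *J. Combin. Math. Combin. Comput.* 9 (1991).
9. S. Brânzei, D. Choo, N. Recker. The sharp power law of local search on expanders. SODA 2024. arXiv:2305.08269.
10. B. Haeupler, B. Saha, A. Srinivasan. New constructive aspects of the Lovász local lemma. *J. ACM* 58 (2011).
11. C. Bennett, E. Bernstein, G. Brassard, U. Vazirani. Strengths and weaknesses of quantum computing. *SIAM J. Comput.* 26 (1997).
12. R. Khandekar, S. Rao, U. Vazirani. Graph partitioning using single commodity flows. *J. ACM* 56 (2009).
13. C. Chekuri, J. Chuzhoy. Degree-3 treewidth sparsifiers. SODA 2015. arXiv:1410.1016.
14. C. Chekuri, J. Chuzhoy. Polynomial bounds for the grid-minor theorem. *J. ACM* 63 (2016). arXiv:1305.6577.
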